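\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{K_\pi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
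\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical Contribution of Jumping Numbers]{Critical Contribution of Jumping Numbers on Normal Surfaces and in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the reduced divisors which critically contribute a jumping number of an ideal on an arbitrary normal surface singularity, in any characteristic. This removes the rationality hypothesis from a theorem of Tucker. Over an algebraically closed residue field, his chains of rational curves are replaced by an explicit list of configurations, all of which occur. At a smooth point of a complex variety of dimension $n\geq 3$, we show that the dual complexes of critically contributing divisors are, up to homotopy, exactly the finite connected complexes of dimension at most $n-2$.
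\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multiplier ideals $\J(X,\a^\lambda)$ of an ideal $\a$ shrink as the positive rational parameter $\lambda$ grows. They do so at a discrete set of values, the jumping numbers \cite{ELSV}. A log resolution supplies candidates for these values, one arithmetic progression for each prime divisor. Many candidates produce no jump, and one would like to know which divisors are responsible for those that do.

\smallskip

Smith and Thompson \cite{ST} studied this question for prime divisors over a plane curve. Tucker \cite{Tuc} observed that several components may have to act together, and said that a minimal such collection \emph{critically contributes} the jumping number. For a rational singularity on a complex surface, he proved that critical contribution is decided by intersection numbers. He also proved that a critically contributing exceptional divisor is a chain of rational curves, each end of which is a Rees valuation or meets at least three other components of the total transform. In this article we find what becomes of his theorem on an arbitrary normal surface, and on a smooth variety of arbitrary dimension.

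\smallskip

Tucker's results were refined by Hyry and J\"arvilehto \cite{HJ} for regular two-dimensional local rings, and in \cite{AAD,AADG} for rational surface singularities. Koltai, L\'aszl\'o and N\'emethi \cite{KLN} went beyond the rational case. They showed that the positive jumping numbers of a finite colength ideal on any complex normal surface singularity, with their multiplicities, are determined by the numerical data of a resolution. Their method uses the sum of all the divisors having a given candidate, and it does not identify the critically contributing ones. In fact these are not determined by the numerical data (Example~\ref{ex}). In higher dimensions, critically contributing divisors are known to be connected \cite{BD}, and their relation to the log canonical model is studied in \cite{BV}.

\smallskip

To state our results, fix a log resolution $\pi:Y\to X$ with $\a\O_Y=\O_Y(-F)$ and relative canonical divisor $\K$. Let $G\leq F$ be a reduced divisor along which $\K-\lambda F$ has integer coefficients. Then $G$ \emph{contributes} $\lambda$ if
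\[
\J(X,\a^\lambda)=\pi_*\O_Y(\lceil \K-\lambda F\rceil)\neq \pi_*\O_Y(\lceil \K-\lambda F\rceil+G),
\]
and it does so \emph{critically} if it is minimal with this property. Put $L_G=\O_G(\lceil \K-\lambda F\rceil+G)$. On a surface, we call a connected exceptional $G$ \emph{balanced} if $\chi(\O_G)=0$ and $L_G\cong\omega_G$. The following statement collects Theorems~\ref{criterion} and~\ref{shape} and Corollaries~\ref{ends} and~\ref{sharp}.

\begin{theoremA}
Let $X$ be the spectrum of an excellent normal local domain of dimension two, and let $G$ as above be connected and exceptional. In (ii) and (iii), assume that the residue field is algebraically closed.
\begin{enumerate}[(i)]
\item $G$ contributes $\lambda$ if and only if $\chi(L_G)>0$ or $G$ is balanced. The contribution is critical if and only if, in addition, no proper subdivisor of $G$ is balanced and $\chi(L_G)\leq\chi(L_G|_E)$ for every component $E$ of $G$.
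\item Suppose $G$ critically contributes $\lambda$. Then either $G$ has at most four components, or its dual graph is a chain, a cycle, a cycle with a tail, a figure eight, a dumbbell or a theta graph. Each end of $G$ is an elliptic curve, or is a Rees valuation of $\a$, or meets the other components of $F$ in at least three points.
\item The critically contributing exceptional divisors of all ideals on $X$ are chains of rational curves if and only if the exceptional locus of $\pi$ is a tree of rational curves.
\end{enumerate}
\end{theoremA}

The Euler characteristics in (i) are given by intersection numbers. Theorem~\ref{shape} refines (ii) to a list which is necessary and sufficient, and which includes the divisors with at most four components. Proposition~\ref{realize} shows that any configuration on the list, wherever it appears on a resolution, critically contributes for some ideal after further blow-ups away from its nodes.

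\smallskip

One might hope for a similar short list in higher dimensions, at least on smooth varieties. There is none, already on threefolds. We can nevertheless say exactly which homotopy types occur (Theorem~\ref{higher}).

\begin{theoremB}
Let $X$ be the spectrum of the local ring of $\A^n_\C$ at the origin, with $n\geq3$. The dual complex of a critically contributing divisor is connected and collapses to a complex of dimension at most $n-2$. Conversely, every finite connected simplicial complex of dimension at most $n-2$ is homotopy equivalent to the dual complex of a divisor which critically contributes the jumping number $1$ of a finite colength ideal.
\end{theoremB}

The substance of Theorem B is its second half. For $n\geq 3$ we do not classify these complexes up to homeomorphism, and we do not treat singular $X$.

\smallskip

The article is arranged as follows. Sections 2 and 3 set up multiplier ideals and contribution on a normal surface, and give an example in which intersection numbers do not suffice. The criterion for critical contribution is proved in Section 4, and the classification is deduced from it in Section 5. Section 6 constructs ideals realizing each case. Section 7 proves Theorem B.

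\section{Multiplier Ideals on Normal Surface Singularities}

Until Section 7, $(R,\m,k)$ is an excellent normal local domain of dimension two, $X=\spec(R)$, and $0\neq\a\subseteq\m$ is an ideal. The characteristic is arbitrary and may be mixed. A log resolution of $\a$ is a proper birational morphism $\pi:Y\to X$ with $Y$ regular and $\a\O_Y=\O_Y(-F)$, where $F$ has simple normal crossing support. Log resolutions exist by \cite{Lip78}. The support of $F$ is connected and contains all the exceptional curves.

\smallskip

Degrees, intersection numbers and Euler characteristics are taken over $k$, and we refer to \cite{Lip69} for their properties. The intersection form on exceptional divisors is negative definite. Hence there is a unique exceptional $\Q$-divisor $\K$ such that
\[
(\K+E)\cdot E=\deg\omega_E=-2\chi(\O_E)
\]
for every exceptional curve $E$. It is the usual relative canonical divisor when $X$ is $\Q$-Gorenstein. Since $\O_Y(-F)$ is pulled back from an ample, globally generated sheaf on the normalized blow-up of $\a$, we have $F\cdot E\leq0$. The inequality is strict exactly when $E$ survives on that blow-up, that is, when $E$ is a \emph{Rees valuation} of $\a$.

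\smallskip

For $\lambda\in\Q_{>0}$ we write
\[
D=\lceil \K-\lambda F\rceil=\K-\lambda F+\Delta,\qquad \Delta=\{\lambda F-\K\}.
\]

\begin{definition}
The \emph{multiplier ideal} $\J(X,\a^\lambda)$ is $H^0(Y,\O_Y(D))\subseteq R$. We call $\lambda$ a \emph{jumping number} if $\J(X,\a^{\lambda-\epsilon})\neq\J(X,\a^\lambda)$ for all small $\epsilon>0$. We call $\lambda$ a \emph{candidate} for a reduced divisor $G\leq F$ if no component of $G$ appears in $\Delta$.
\end{definition}

Local vanishing is known in this generality; see \cite[Theorem 10.4]{Kol13}. We include the standard argument.

\begin{lemma}\label{vanishing}
$H^1(Y,\O_Y(D))=0$.
\end{lemma}

\begin{proof}
By the theorem on formal functions, it is enough to show that $H^1(Z,\O_Z(D))=0$ for every exceptional divisor $Z>0$. Write $Z-\Delta=A-B$, with $A$ and $B$ effective and without common components. The coefficients of $\Delta$ are less than one, so $A$ and $Z$ have the same support. As $A\cdot A<0$, some component $E$ of $Z$ has $A\cdot E<0$, and hence $(Z-\Delta)\cdot E<0$. Therefore
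\[
(D-Z+E)\cdot E=\deg\omega_E-\lambda F\cdot E-(Z-\Delta)\cdot E>\deg\omega_E,
\]
and $H^1(E,\O_E(D-Z+E))=0$. Now use the sequence
$0\to\O_E(D-Z+E)\to\O_Z(D)\to\O_{Z-E}(D)\to0$
and induction on $Z$.
\end{proof}

\section{Contribution by Reduced Divisors}

\begin{definition}[{\cite[Definition 3.1]{Tuc}}]
Suppose $\lambda$ is a candidate for the reduced divisor $G\leq F$. Then $G$ \emph{contributes} $\lambda$ if $\J(X,\a^\lambda)\neq H^0(Y,\O_Y(D+G))$. It \emph{critically contributes} $\lambda$ if moreover no proper subdivisor of $G$ contributes $\lambda$.
\end{definition}

If a subdivisor of $G$ contributes $\lambda$, then so does $G$. Recall that $L_G=\O_G(D+G)$. The next proposition is proved as in \cite[Proposition 4.1 and Corollary 4.2]{Tuc}.

\begin{proposition}\label{sections}
$G$ contributes $\lambda$ if and only if $H^0(G,L_G)\neq0$. A critically contributing divisor is connected, and it is either prime or exceptional.
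\end{proposition}

\begin{proof}
By Lemma~\ref{vanishing}, $H^0(G,L_G)$ is the quotient of $H^0(Y,\O_Y(D+G))$ by $\J(X,\a^\lambda)$. It is also the direct sum of the corresponding groups for the connected components of $G$. Finally, a non-exceptional component $C$ of $G$ maps birationally onto a closed subscheme of the affine scheme $X$. So $H^0(C,L_C)\neq0$, and $C$ contributes by itself.
\end{proof}

Once the singularity is not rational, two ideals with the same numerical data can have different critically contributing divisors.

\begin{example}\label{ex}
Let $R$ be the local ring at the origin of the complex surface $z^2=y^3-x^4y$. Let $E$ be the elliptic curve $z^2=y^3-y$, with $P_1$ its point at infinity and $P_2=(0,0)$. The surface is the spectrum of $\bigoplus_{j\geq 0} H^0(E,\O_E(jP_1))$, where $x,y,z$ have degrees $1,2,3$. Its minimal resolution has exceptional curve $E$, with normal bundle $\O_E(-P_1)$. Consider the principal ideals generated by
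\[
f_1=x^2+z\qquad\text{and}\qquad f_2=y+x^3.
\]
The sections $x^2$ and $y$ have divisors $2P_1$ and $2P_2$, while $z(P_1)\neq0$ and $x^3(P_2)\neq0$. So the strict transform $C$ of $f_j=0$ is smooth and simply tangent to $E$ at $P_j$. Two blow-ups, with exceptional curves $E_1$ and $E_2$, give a log resolution. In both cases $E_2$ meets $E$, $E_1$ and $C$, and
\[
E^2=-3,\quad E_1^2=-2,\quad E_2^2=-1,\qquad F=2E+3E_1+6E_2+C,\qquad \K=-E.
\]
Take $\lambda=\frac12$, so that $D=-2E-E_1-3E_2$. Since $\O_E(E)=\O_E(-P_1-2P_j)$, we get $L_E=\O_E(P_1-P_j)$. Also $\deg L_{E_2}=-1$ and $\chi(L_{E+E_2})=1$. Thus $\frac12$ is critically contributed by $E$ for the first ideal, and by $E+E_2$ for the second.
\end{example}

\section{A Criterion for Critical Contribution}

In this section and the next, $G$ is a reduced exceptional divisor for which $\lambda$ is a candidate. We compare $L_G$ with the dualizing sheaf by setting $M_G=L_G\otimes\omega_G^{-1}$. For $0<H\leq G$, adjunction gives $\omega_G|_H\cong\omega_H\otimes\O_H(G-H)$, and therefore
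\begin{equation}\label{restrict}
M_G|_H\cong M_H.
\end{equation}
In particular, the degree of $M_G$ on a component $E$ does not depend on $G$. It is the integer
\begin{equation}\label{mu}
\mu(E)=(D-\K)\cdot E=\Delta\cdot E-\lambda F\cdot E,
\end{equation}
which also appears in \cite[Section 5]{Tuc} and \cite[Section 3]{AADG}. Both $\Delta\cdot E$ and $-\lambda F\cdot E$ are non-negative.

\begin{definition}
$G$ is \emph{balanced} if it is connected, $\chi(\O_G)=0$, and $M_G$ is trivial.
\end{definition}

\begin{proposition}\label{contribute}
A connected $G$ contributes $\lambda$ if and only if $\chi(L_G)>0$ or $G$ is balanced.
\end{proposition}

\begin{proof}
The space $H^1(G,L_G)$ is dual to $H^0(G,M_G^{-1})$. As $\mu(E)\geq0$, a section of $M_G^{-1}$ is either identically zero or nowhere zero on each component $E$. Since $G$ is connected and reduced, a nonzero section is a trivialization. So if $M_G$ is nontrivial, then $h^0(L_G)=\chi(L_G)$, and Proposition~\ref{sections} gives the result.

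If $M_G$ is trivial, then $h^0(L_G)=h^1(\O_G)$ and $\chi(L_G)=h^1(\O_G)-h^0(\O_G)$. Now $H^1(G,\O_G)$ is a vector space over the field $H^0(G,\O_G)$. Hence it is nonzero exactly when $\chi(L_G)\geq0$, and equality means that $G$ is balanced.
\end{proof}

\begin{theorem}\label{criterion}
A connected $G$ critically contributes $\lambda$ if and only if the following three conditions hold.
\begin{itemize}
\item Either $\chi(L_G)>0$ or $G$ is balanced.
\item $\chi(L_G)\leq\chi(L_G|_E)$ for every component $E$ of $G$.
\item No proper subdivisor of $G$ is balanced.
\end{itemize}
\end{theorem}

\begin{proof}
The sequence $0\to L_{G-E}\to L_G\to L_G|_E\to0$ shows that the second condition is equivalent to $\chi(L_{G-E})\leq0$ for all $E$.

Suppose $G$ critically contributes $\lambda$. By Proposition~\ref{contribute}, the first and third conditions hold, and $\chi(L_H)\leq0$ for each connected $H<G$. Summing over the connected components $H$ of $G-E$ gives the second condition.

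Conversely, suppose the three conditions hold. Then $G$ contributes $\lambda$. If a proper subdivisor contributes, then so does a connected one, say $H$. Choose a component $E$ of $G$ at maximal distance from $H$ in the dual graph. Then $G-E$ is connected and contains $H$, so it contributes $\lambda$. But $G-E$ is not balanced and $\chi(L_{G-E})\leq0$, contrary to Proposition~\ref{contribute}.
\end{proof}

By Riemann--Roch,
\[
\chi(L_G)=(D+G)\cdot G-\tfrac12(\K+G)\cdot G,\qquad
\chi(L_G|_E)=(D+G)\cdot E-\tfrac12(\K+E)\cdot E.
\]
So balance is the only part of the criterion which is not numerical. It has no effect on the set of jumping numbers. For finite colength ideals over $\C$, the following consequence is contained in \cite{KLN}.

\begin{corollary}
Let $H_\lambda$ be the sum of the components of $F$ for which $\lambda$ is a candidate. Then $\lambda$ is a jumping number if and only if $H_\lambda$ has a non-exceptional component, or an exceptional connected component $H$ with $\chi(L_H)>0$.
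\end{corollary}

\begin{proof}
The number $\lambda$ is a jumping number exactly when $H_\lambda$ contributes it. We may assume that $H_\lambda$ is exceptional, and we must show that no connected component $H$ is balanced. If $H$ were balanced, \eqref{mu} would give $\Delta\cdot E=F\cdot E=0$ for all $E\leq H$. The first equality forces $H$ to be the whole support of $F$. The second then gives $F\cdot F=0$, contradicting negative definiteness.
\end{proof}

\section{Geometry of Critically Contributing Divisors}

In this section and the next, $k$ is algebraically closed. The dual graph of $G$ has a vertex for each component and an edge for each node. A component $E$ has \emph{valence} $v(E)=(G-E)\cdot E$, and it is an \emph{end} if $v(E)=1$. Let $g(E)$ be the genus of $E$. For connected $G$, let $b_1(G)$ be the first Betti number of the dual graph, and define \emph{weights}
\[
w(E)=g(E)+\mu(E),\qquad w(G)=b_1(G)+\sum_{E\leq G}w(E).
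\]
Riemann--Roch now reads
\begin{equation}\label{rr}
\chi(L_G)=w(G)-1,\qquad \chi(L_G|_E)=v(E)+w(E)-1.
\end{equation}

Cycles in a graph may have length two. A \emph{cycle with a tail} is a cycle with a path attached at one vertex. A \emph{figure eight} consists of two cycles with one common vertex. A \emph{dumbbell} consists of two disjoint cycles joined by a path. A \emph{theta graph} consists of two vertices joined by three otherwise disjoint paths.

By an \emph{elliptic cycle} we mean a smooth curve of genus one, or a divisor with rational components whose dual graph is a cycle. An elliptic cycle $C$ has trivial dualizing sheaf, so it is balanced exactly when $L_C$ is trivial.

\begin{theorem}\label{shape}
A connected $G$ critically contributes $\lambda$ if and only if either it is a balanced elliptic cycle, or it contains no balanced elliptic cycle and is one of the following. All weights not mentioned are zero.
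\begin{enumerate}[(a)]
\item A single curve of weight at least two.
\item A chain whose two ends have weight one.
\item A cycle in which one component has weight one.
\item A cycle with a tail whose end has weight one.
\item A figure eight, a dumbbell or a theta graph.
\item Two curves of weights $w_1,w_2\leq1$ which meet in at least $4-w_1-w_2$ points.
\item Three curves with pairwise intersection numbers $(2,2,2)$, $(2,2,1)$ or $(2,1,1)$. In the last case the curve of valence two has weight one.
\item Four curves, each of valence three.
\end{enumerate}
\end{theorem}

\begin{proof}
A balanced divisor has arithmetic genus one. It therefore contains an elliptic cycle, which is balanced by \eqref{restrict}. The proper connected subdivisors of a balanced elliptic cycle have weight zero, and so do not contribute. Hence a balanced divisor contributes critically if and only if it is an elliptic cycle. By Theorem~\ref{criterion} and \eqref{rr}, any other connected $G$ contributes critically if and only if it contains no balanced elliptic cycle and
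\begin{equation}\label{ineq}
2\leq w(G)\leq v(E)+w(E)\qquad\text{for all }E\leq G.
\end{equation}
It remains to solve \eqref{ineq}. Let $r$ be the number of components. The case $r=1$ is (a), so assume $r\geq2$.

\smallskip

Suppose $w(G)=2$. Then \eqref{ineq} says only that every end has positive weight. If $b_1(G)=0$, the graph is a tree with at most two ends, which gives (b). If $b_1(G)=1$, exactly one component has nonzero weight and there is at most one end, which gives (c) and (d). If $b_1(G)=2$, all weights vanish and there are no ends. Then $\sum(v(E)-2)=2$, so apart from vertices of valence two there is one vertex of valence four or there are two of valence three. This gives (e).

\smallskip

Suppose $w(G)\geq3$. Counting edges gives $\sum_E\bigl(v(E)-2+2w(E)\bigr)=2w(G)-2$. With \eqref{ineq}, we obtain
\[
r\,(w(G)-2)+\sum_E w(E)\leq 2w(G)-2.
\]
Hence $r\leq4$. If $r=4$, then $w(G)=3$, all weights vanish and all valences equal three, which is (h). If $r=2$, then \eqref{ineq} says that both weights are at most one, which is (f).

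If $r=3$, put $e_{ij}=E_i\cdot E_j$ and $w_i=w(E_i)$. The conditions become
\[
e_{ij}+w_i+w_j\leq2\quad(i\neq j),\qquad e_{12}+e_{13}+e_{23}+w_1+w_2+w_3\geq5.
\]
If some $e_{ij}$ were zero, the inequalities for the other two pairs would bound the last sum by four. So each $e_{ij}$ is one or two, and $e_{ij}=2$ forces $w_i=w_j=0$. Moreover $w_1+w_2+w_3\leq1$. The solutions are those in (g). Finally, every configuration on the list satisfies \eqref{ineq}.
\end{proof}

\begin{corollary}\label{ends}
Suppose $G$ critically contributes $\lambda$ and is reducible. Each end of $G$ is an elliptic curve, or is a Rees valuation of $\a$, or meets the other components of $F$ in at least three points. With at most two exceptions, the components of $G$ are rational, are not Rees valuations, and meet only components of $F$ for which $\lambda$ is a candidate.
\end{corollary}

\begin{proof}
By Theorem~\ref{shape}, an end $E$ has weight one. If it is rational and not a Rees valuation, then $\Delta\cdot E=1$. The coefficients of $\Delta$ are less than one, so $E$ meets the support of $\Delta$ in at least two points. It also meets $G-E$. For the second statement, at most two components have positive weight, and $w(E)=0$ means $g(E)=F\cdot E=\Delta\cdot E=0$.
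\end{proof}

\begin{remark}\label{tree}
If the exceptional locus is a tree of rational curves, there are no elliptic cycles and only (a) and (b) occur. These cases say that $(D+E)\cdot E\geq0$ when $G=E$ is prime, and that $(D+G)\cdot E=0$ for all $E\leq G$ when $G$ is reducible. Thus Theorems 4.3 and 5.1 of \cite{Tuc} hold unchanged for all such singularities, in any characteristic. Over $\C$, they are the singularities whose link is a rational homology sphere.
\end{remark}

\begin{remark}
Replace each unit of weight by a loop. Then the balanced cycles and the graphs (b)--(e) have the shapes of the circuits in the frame matroid of a biased graph \cite{Zas}. We have taken the word ``balanced'' from that theory.
\end{remark}

\section{Ideals with Prescribed Contributing Divisors}

We now show that no case of Theorem~\ref{shape} can be omitted. The following observation holds in any dimension, and lets us pass to ideals of finite colength.

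\begin{lemma}\label{nakayama}
Suppose $(\mathfrak c+\m^l)\O_Y=\O_Y(-F)$, and that $\ord_E(\m^l)>\ord_E(\mathfrak c)$ for every component $E$ of a reduced divisor $G$. Then $\mathfrak c\O_Y=\O_Y(-F)$ near $G$.
\end{lemma}

\begin{proof}
We have $\m^l\O_Y\subseteq\O_Y(-F-G)$, so Nakayama's lemma applies at each point of $G$.
\end{proof}

\begin{proposition}\label{realize}
Let $\pi:Y\to X$ be a resolution whose exceptional locus has simple normal crossings. Let $G$ be a connected reduced exceptional divisor, and choose an integer $m_E\geq0$ for each component $E$. Then there are an $\m$-primary ideal $\a$, a number $\lambda\in\Q_{>0}$, and a log resolution $Y'\to Y\to X$ of $\a$ with the following properties. The strict transform $G'$ maps isomorphically to $G$, has $\lambda$ as a candidate, and contains no balanced elliptic cycle. Its components satisfy $\mu(E')=m_E$.
\end{proposition}

\begin{proof}
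On each $E$ choose $2m_E$ distinct smooth points of $G$, and let $A$ be one half of the sum of all these points. Choose an even $r>0$ with $r\K$ integral. The line bundle $\O_G(r\K)\otimes\O_G(rA)$ has degree $r(\K\cdot E+m_E)$ on $E$, and $\K\cdot E$ is an integer. The group $\Pic^0(G)$ of line bundles of degree zero on every component is a semi-abelian variety. So it is divisible, and its torsion points are dense. By divisibility there is a line bundle $\N$ on $G$ with
\[
\N^{r}\cong\O_G(r\K)\otimes\O_G(rA).
\]
For each of the finitely many elliptic cycles $C\leq G$, restriction maps $\Pic^0(G)$ onto the one-dimensional group $\Pic^0(C)$. After twisting $\N$ by a suitable torsion point and replacing $r$ by a multiple, we may therefore assume that $\N|_C\otimes\O_C(C)$ is nontrivial for every such $C$.

\smallskip

Choose an effective exceptional divisor $Z$ with negative degree on every exceptional curve, so that $\O_Y(-Z)$ is ample. For $j\gg0$, the divisor $\K+jZ$ has positive coefficients, we have $H^1(Y,\O_Y(-r\K-rjZ-G))=0$, and
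\[
\N^{-1}\otimes\O_G(-jZ)\cong\O_G(T)
\]
for an effective divisor $T$ in the smooth locus of $G$. Then $\O_G(-r\K-rjZ)$ has a section with divisor $rT+rA$. It lifts to an element $f\in H^0(Y,\O_Y(-r\K-rjZ))\subseteq\m$. Thus
\[
\dv(f)=r\K+rjZ+B,\qquad B|_G=rT+rA,
\]
where $B$ is effective and contains no component or node of $G$.

\smallskip

Set $\lambda=1/r$ and $\a=(f)+\m^l$ with $l\gg0$. Near the nodes of $G$, the divisor of $f$ is supported on $G$ and $\a\O_Y=f\O_Y$. So there is a composition $\nu:Y'\to Y$ of point blow-ups, none over a node of $G$, which gives a log resolution of both $\a$ and $(f)$. Then $G'\cong G$. By Lemma~\ref{nakayama}, near $G'$ we have $F=\dv(f)$, and hence
\[
K_{\pi\circ\nu}-\lambda F=K_\nu-j\nu^*Z-\tfrac1r\nu^*B.
\]
This shows that $\lambda$ is a candidate for $G'$. Since $G'+\nu^*B$ has simple normal crossing support, rounding commutes with restriction to $G'$, and $\lfloor\frac1r\nu^*B\rfloor|_{G'}=\lfloor T+A\rfloor=T$. Also, for $H\leq G$ we have $K_\nu+H'=\nu^*H$ near $H'$, because no singular point of $H$ was blown up. It follows that
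\[
L_{H'}\cong\O_H(H-jZ)\otimes\O_G(-T)|_H\cong\O_H(H)\otimes\N|_H.
\]
Taking $H$ to be an elliptic cycle shows that $H'$ is not balanced. Taking $H=E$ gives
$\mu(E')=E\cdot E+\K\cdot E+m_E-\deg\omega_E=m_E$.
\end{proof}

\begin{corollary}\label{sharp}
Every configuration (a)--(h), with any choice of genera $g(E)\leq w(E)$, critically contributes a jumping number of a finite colength ideal on some complex normal surface singularity.

For a fixed $X$, the critically contributing exceptional divisors of all ideals, on all log resolutions, are chains of rational curves if and only if the exceptional locus of one log resolution is a tree of rational curves.
\end{corollary}

\begin{proof}
By plumbing and Grauert's contraction theorem \cite{Gra}, any connected dual graph with prescribed genera and sufficiently negative self-intersections is the graph of a resolution of a complex analytic normal surface singularity. Apply Proposition~\ref{realize} with $m_E=w(E)-g(E)$, and then Theorem~\ref{shape}.

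Being a tree of rational curves does not depend on the log resolution, so one direction of the second statement is Remark~\ref{tree}. Conversely, a curve of positive genus with $m_E=1$ is of type (a). If all the curves are rational and the dual graph has a cycle, blow up every node and take a shortest cycle. It is the full dual graph of the sum of its components, and setting one $m_E$ equal to one and the others to zero makes it of type (c).
\end{proof}

Balanced elliptic cycles occur as well. If $X$ is a complex Gorenstein singularity, $\a$ is principal and $\lambda=1$, then $\O_Y(D)\cong\omega_Y$ and every elliptic cycle is balanced.

\section{Smooth Varieties of Higher Dimension}

From now on, $R$ is the local ring of $\A^n_\C$ at the origin, with $n\geq3$, and we put $d=n-2$. For a log resolution we require that $F$ and the exceptional locus together have simple normal crossings. Contribution is defined as before. Local vanishing holds by \cite[Section 9.4]{Laz}, so Proposition~\ref{sections} remains true with the same proof; see also \cite[Proposition 2.12]{BD}.

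\smallskip

A \emph{stratum} of a simple normal crossing divisor $G$ is an irreducible component of an intersection of components of $G$. The \emph{dual complex} $\D(G)$ has a $j$-simplex for each stratum of codimension $j+1$ in $Y$, with faces given by the strata containing it.

\begin{theorem}\label{higher}\leavevmode
\begin{enumerate}[(i)]
\item If $G$ critically contributes a jumping number of an ideal of $R$, then $\D(G)$ is connected and collapses onto a subcomplex of dimension at most $n-2$.
\item Let $\Gamma$ be a finite connected simplicial complex of dimension at most $n-2$. Then there are an $\m$-primary ideal $\a$, a log resolution of $\a$, and a reduced exceptional divisor $G$ which critically contributes $1$, such that $\D(G)$ is homotopy equivalent to $\Gamma$.
\end{enumerate}
\end{theorem}

For (i) we follow Stepanov's method \cite{Ste1} of tracking a dual complex through a weak factorization. See \cite{dFKX} for deeper results on collapsibility.

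\begin{proof}[Proof of Theorem~\ref{higher}(i)]
By Proposition~\ref{sections}, $G$ is connected and we may assume it is exceptional. Call a nonempty set of $(n-1)$-simplices \emph{closed} if every $(n-2)$-face of a member is a face of another member. If $\D(G)$ has no closed set, its $(n-1)$-simplices can be removed one at a time by elementary collapses.

Extend $\pi$ to a proper birational morphism $\overline Y\to\P^n$, with $\overline Y$ smooth and with simple normal crossing exceptional divisor. It suffices to show that the dual complex of this divisor has no closed set. By weak factorization \cite[Theorem 0.3.1]{AKMW}, $\overline Y$ and $\P^n$ are joined by a sequence of blow-ups and blow-downs of smooth varieties over $\P^n$, in which each center is smooth and has simple normal crossings with the exceptional divisor over $\P^n$. So let $B$ be a simple normal crossing divisor, and blow up such an irreducible center $W$ of codimension at least two. Let $B'$ be the strict transform of $B$ plus the new exceptional divisor. We must show that $\D(B)$ has a closed set if and only if $\D(B')$ has one.

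\smallskip

If $W$ is a stratum of $B$, then $\D(B')$ is a stellar subdivision of $\D(B)$. The pieces of an old $(n-1)$-simplex are linked by interior faces, each lying in exactly two pieces. So a closed set contains all of these pieces or none, and closed sets in the two complexes correspond.

If $W$ is not a stratum, it contains no stratum, and $\D(B)$ is a subcomplex of $\D(B')$. A new $(n-1)$-simplex is a point $p$ lying over a point of $W$ where exactly $n-1$ components of $B$ meet. In local coordinates there, $B=\{x_1\cdots x_{n-1}=0\}$ and $W=\{x_j=\cdots=x_n=0\}$ for some $j<n$. Intersect the exceptional divisor with the strict transforms of $\{x_i=0\}$ for $i\leq n-2$. The component through $p$ is a line in a fiber of the blow-up, and $p$ is the only zero-dimensional stratum on it. So the new simplex has a free face and lies in no closed set. The two complexes therefore have the same closed sets.
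\end{proof}

A chain is the mapping cylinder of the map from a $0$-sphere to a point. The dual complex in (ii) will be the mapping cylinder of a map from a $d$-sphere to $\Gamma$, which we construct first. Call a pure $d$-dimensional simplicial complex \emph{colored} if each vertex $v$ has a color $c(v)\in\{0,\dots,d\}$ and each facet has one vertex of each color.

\begin{lemma}\label{sphere}
Every finite connected simplicial complex of dimension at most $d$ is homotopy equivalent to a colored complex $\Gamma$ with the following property. There are a colored triangulated $d$-sphere $Q$ and a surjective color-preserving simplicial map $\phi:Q\to\Gamma$ such that $\phi_*[Q]=0$.
\end{lemma}

\begin{proof}
Coning off maximal faces with new vertices makes the complex pure of dimension $d$. Call two facets adjacent if they share a $(d-1)$-face, and consider the equivalence classes generated by adjacency. If there are several classes, there are facets $\sigma,\sigma'$ in different classes with $\alpha=\sigma\cap\sigma'\neq\emptyset$. Let $m$ be the number of vertices of $\sigma$ outside $\alpha$. List these vertices, then $m$ new vertices, and then the $m$ vertices of $\sigma'$ outside $\alpha$. Add the simplices spanned by $\alpha$ and $m$ consecutive terms of the list. They form a cone which meets the old complex in the cone $\sigma\cup\sigma'$. So the homotopy type is unchanged, and the number of classes drops.

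When one class is left, let $\Gamma$ be the barycentric subdivision, with each barycenter colored by the dimension of its face. The facets of $\Gamma$ again form one class. Order them $\sigma_1,\sigma_2,\dots$ so that each after the first is adjacent to an earlier one.

\smallskip

For equal or adjacent facets $\sigma,\sigma'$ of $\Gamma$, let $\Pi(\sigma,\sigma')$ be the join of $d+1$ pairs of points, one pair of each color. This is a colored $d$-sphere. Send the two points of color $c$ to the vertices of color $c$ of $\sigma$ and $\sigma'$. This maps $\Pi(\sigma,\sigma')$ onto the contractible complex $\sigma\cup\sigma'$. Since $d\geq1$, the fundamental class maps to zero, and at least two facets lie over each of $\sigma$ and $\sigma'$.

Begin with $Q=\Pi(\sigma_1,\sigma_1)$. If $\sigma_j$ is adjacent to $\sigma_i$ with $i<j$, replace $Q$ at the $j$-th step by its connected sum with $\Pi(\sigma_i,\sigma_j)$. The sum is formed by removing from each an open facet over $\sigma_i$, and gluing the boundaries by color. The result is a colored sphere which maps onto $\sigma_1\cup\dots\cup\sigma_j$, and its fundamental class still maps to zero.
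\end{proof}

In the next proof, the device of blowing up unwanted strata to obtain a prescribed dual complex is taken from \cite{Ste2}; see also \cite{Kol14}.

\begin{proof}[Proof of Theorem~\ref{higher}(ii)]
Take $\phi:Q\to\Gamma$ as in Lemma~\ref{sphere}. We use $i$ for vertices of $\Gamma$ and $q$ for vertices of $Q$. Choose distinct numbers $a_v\in\C$, one for each vertex $v$ of $\Gamma$ or $Q$. For a simplex $\rho$ of either complex, put
\[
\Lambda_\rho=\{(x_0,\dots,x_d)\in\A^{d+1} : x_{c(v)}=a_v\text{ for all }v\in\rho\}.
\]
When $\rho$ is a facet, this is a point $p_\rho$. Let $b(x)=\prod_{i}(x_{c(i)}-a_i)$.

\smallskip
\noindent{\bfseries Step 1.} \emph{Divisors for the vertices of $\Gamma$.}
Give $\A^n$ the coordinates $u_0,\dots,u_d,t$. The blow-up of the origin has a chart with coordinates $x_c=u_c/t$ and $t$. Blow up further the closure of $\{t=b=0\}$, obtaining $Y_1$. It has a chart $U=\A^{d+1}\times\A^1$ with coordinates $(x,z)$, where $t=zb(x)$. The fiber of $U$ over the origin is $\{zb=0\}$. Let $G_i$ be the closure of $\Lambda_i\times\A^1$. We keep the same name for the strict transforms of a divisor.

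\smallskip
\noindent{\bfseries Step 2.} \emph{A hypersurface realizing $\phi$.}
For each color $c$, choose a polynomial $\Phi_c$ in one variable with $\Phi_c(a_q)=a_{\phi(q)}$ and $\Phi_c'(a_q)=1$ for all $q$ of color $c$. The product map $\Phi=\Phi_0\times\dots\times\Phi_d:\A^{d+1}\to\A^{d+1}$ is finite. For each facet $\tau$ of $Q$, it is \'etale at $p_\tau$ and sends $p_\tau$ to $p_{\phi(\tau)}$. Choose an affine linear function $\zeta$ taking distinct nonzero values on the finite set $\bigcup_\tau\Phi^{-1}(p_{\phi(\tau)})$. Then $\iota=(\Phi,\zeta):\A^{d+1}\to U$ is finite. Let $S$ be its image, and let $s\in\C[x,z]$ be a reduced equation of $S$.

Put $y_\tau=\iota(p_\tau)$ and $\Sigma_\rho=\iota(\Lambda_\rho)$, for facets $\tau$ and simplices $\rho$ of $Q$. The scheme $\iota^{-1}(y_\tau)$ is the reduced point $p_\tau$, so $\iota$ is a closed immersion over a neighborhood of $y_\tau$. This has the following consequences.
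\begin{itemize}
\item The functions $s$ and $x_{c(q)}-a_{\phi(q)}$, for $q\in\tau$, are local coordinates at $y_\tau$. Also $z(y_\tau)\neq0$.
\item The varieties $\Sigma_\rho$ are rational and pairwise distinct.
\item $\Sigma_\rho$ contains $y_\tau$ if and only if $\rho\subseteq\tau$. In that case it equals $S\cap\bigcap_{q\in\rho}G_{\phi(q)}$ near $y_\tau$.
\end{itemize}

\noindent{\bfseries Step 3.} \emph{Divisors for the vertices of $Q$.}
Blow up the strict transforms of the closures of the $\Sigma_q$ one after another, in order of increasing color. Call the result $Y_2$. Let $G_q$ be the exceptional prime divisor dominating $\Sigma_q$, and set $G=\sum G_i+\sum G_q$. All of these components lie over the origin.

Over a neighborhood of $y_\tau$, the blow-ups are toric in the coordinates of Step 2. Let $e$ be the ray of $S$, and let $e_c$ be the ray of $G_{\phi(q)}$, where $q\in\tau$ has color $c$. The cone $\langle e,e_0,\dots,e_d\rangle$ is subdivided successively at $e+e_0,\dots,e+e_d$, which are the rays of the $G_q$ with $q\in\tau$. The resulting maximal cones are $\langle e,e+e_0,\dots,e+e_d\rangle$ and
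\[
\gamma_c=\langle e+e_0,\dots,e+e_c,\ e_c,\dots,e_d\rangle,\qquad 0\leq c\leq d.
\]
Call the points of $Y_2$ given by the cones $\gamma_c$, for all $\tau$, \emph{marked}. Near a marked point, $Y_2$ is smooth, $G$ has simple normal crossings and is the whole reduced fiber over the origin, and the strict transform of $S$ is absent. Call a stratum of $G$ \emph{marked} if it contains a marked point.

A marked stratum is given by a face of some $\gamma_c$. If the face has only rays of the form $e_j$, the stratum is the strict transform of the closure of $\Lambda_\sigma\times\A^1$ for a simplex $\sigma$ of $\Gamma$. Every $\sigma$ occurs, since $\phi$ is onto. Otherwise, let $\rho\subseteq\tau$ be the simplex whose colors are those $j$ for which $e_j$ or $e+e_j$ lies in the face. The stratum then dominates $\Sigma_\rho$, and is birational to the product of $\Sigma_\rho$ with a torus. It can be read off over the generic point of $\Sigma_\rho$, so it depends only on $\rho$ and the face, and not on the facet $\tau\supseteq\rho$.

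Thus all marked strata are rational. Moreover, the $\gamma_c$ are the cones over the simplices in the standard triangulation of the prism $\tau\times[0,1]$. So the marked strata form the complex $P$ obtained from $Q\times[0,1]$ by gluing $Q\times\{0\}$ to $\Gamma$ along $\phi$. This is the mapping cylinder of $\phi$, and it is homotopy equivalent to $\Gamma$. We identify $Q$ with $Q\times\{1\}$, the subcomplex spanned by the vertices $G_q$.

\smallskip
\noindent{\bfseries Step 4.} \emph{The ideal.}
The function $\beta=t^{1+\deg b}\,b(x)$ is a polynomial in $u$ and $t$ vanishing at the origin, and $\beta x_c$ and $\beta z$ are polynomials too. So for large $j$, the functions $f_0=\beta^js$ and $f_1=\beta^jb$ lie in $\m$. Set
\[
\a=(f_0,f_1)+\m^l\quad(l\gg0),\qquad \xi=f_1/f_0=b/s.
\]
The function $\xi$ has order one along each $G_i$ and order zero along each $G_q$. Near a marked point, the divisors of $\xi$ and $f_0$ are supported on $G$. Hence $\xi$ is regular there, and $\a\O_{Y_2}$ is generated by $f_0$.

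A pair has a log resolution which is an isomorphism over its simple normal crossing locus \cite[Theorem 10.45]{Kol13}. After first blowing up $\a\O_{Y_2}$, we thus obtain a log resolution $Y$ of $\a$ such that $Y\to Y_2$ is an isomorphism near the marked points. If $G$ has an unmarked stratum on $Y$, blow it up and replace $G$ by its strict transform. This removes the strata contained in the center and creates no new strata of $G$. After finitely many steps all strata are marked, and $\D(G)=P$.

By Lemma~\ref{nakayama}, $f_0$ and $f_1$ generate $\O_Y(-F)$ near $G$. So $\xi$ is a morphism $G\to\P^1$, and $\O_G(-F)=\xi^*\O(1)$. Take $\lambda=1$, which is a candidate for $G$ because $\K$ is integral. For every $0<H\leq G$, adjunction gives $L_H\cong\omega_H\otimes\xi^*\O(1)$. By Serre duality,
\begin{equation}\label{dual}
H^0(H,L_H)^*\cong H^{n-1}(H,\xi^*\O(-1)).
\end{equation}

\noindent{\bfseries Step 5.} \emph{Cohomology of the strata.}
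Let $W$ be a stratum of $G$. If its simplex is not in $Q$, then $W$ lies in some $G_i$, so $\xi$ maps $W$ to $0\in\P^1$. As $W$ is smooth and rational, $\xi^*\O(-1)$ has no higher cohomology on $W$. Its space of sections is canonically the fiber of $\O(-1)$ at $0$.

Suppose the simplex of $W$ is $\rho\subseteq Q$. Its cone is $\langle e+e_{c(q)}:q\in\rho\rangle$. The torus of Step 3 is then one-dimensional, with coordinate $s^{-1}\prod_{q\in\rho}(x_{c(q)}-a_{\phi(q)})$. This differs from $\xi$ by a unit at the generic point of $\Sigma_\rho$. Hence $\xi:W\to\P^1$ is birational to a projection $\P^m\times\P^1\to\P^1$. The cohomology of a line bundle is unchanged by pulling back along a proper birational morphism of smooth varieties. So $\xi^*\O(-1)$ has no cohomology at all on $W$.

Now tensor the standard resolution
\[
0\to\O_H\to\bigoplus_{\operatorname{codim}W=1}\O_W\to\bigoplus_{\operatorname{codim}W=2}\O_W\to\cdots
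\]
with $\xi^*\O(-1)$, where $W$ runs over the strata of $H$. The terms of the resolution have no higher cohomology, and their sections form the cochain complex of the pair $(\D(H),\D(H)\cap Q)$ with coefficients in $\C$. With \eqref{dual}, this gives
\[
H^0(H,L_H)\cong H_{n-1}(\D(H),\D(H)\cap Q;\C).
\]
Since $\dim P=n-1$, we conclude that $H$ contributes $1$ if and only if some nonzero relative $(n-1)$-cycle of $(P,Q)$ is supported in $\D(H)$.

\smallskip
\noindent{\bfseries Step 6.} \emph{The relative cycles.}
We have $H_{d+1}(P;\C)=H_{d+1}(\Gamma;\C)=0$. The exact sequence of the pair gives
\[
H_{n-1}(P,Q;\C)\cong\ker\bigl(\phi_*:H_d(Q;\C)\to H_d(\Gamma;\C)\bigr)\cong\C.
\]
A generator is the chain $[Q]\times[0,1]$. Indeed, its boundary along $\Gamma$ is $\pm\phi_*[Q]$, which vanishes as a chain because $\Gamma$ has dimension $d$. This generator has coefficient $\pm1$ on every $(n-1)$-simplex of $P$, and every vertex of $P$ lies in such a simplex. It is therefore supported in $\D(H)$ only when $H=G$. So $G$ critically contributes $1$.
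\end{proof}

\begin{remark}
On a smooth surface, the dual complex of a critically contributing divisor is a point or an interval. On a smooth threefold, Theorem~\ref{higher} shows that its fundamental group is free, and can have any finite rank. In dimension four and above, every finitely presented group occurs.
\end{remark}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[AAD16]{AAD} M.~Alberich-Carrami\~nana, J.~\`Alvarez Montaner, and F.~Dachs-Cadefau, \emph{Multiplier ideals in two-dimensional local rings with rational singularities}, Michigan Math. J. \textbf{65} (2016), 287--320.

\bibitem[AADG17]{AADG} M.~Alberich-Carrami\~nana, J.~\`Alvarez Montaner, F.~Dachs-Cadefau, and V.~Gonz\'alez-Alonso, \emph{Poincar\'e series of multiplier ideals in two-dimensional local rings with rational singularities}, Adv. Math. \textbf{304} (2017), 769--792.

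\bibitem[BD16]{BD} H.~Baumers and F.~Dachs-Cadefau, \emph{Computing jumping numbers in higher dimensions}, arXiv:1603.00787.

\bibitem[BV16]{BV} H.~Baumers and W.~Veys, \emph{Contribution of jumping numbers by exceptional divisors}, with an appendix by K.~E. Smith and K.~Tucker, arXiv:1607.08815.

\bibitem[dFKX12]{dFKX} T.~de Fernex, J.~Koll\'ar, and C.~Xu, \emph{The dual complex of singularities}, arXiv:1212.1675.

\bibitem[ELSV04]{ELSV} L.~Ein, R.~Lazarsfeld, K.~E. Smith, and D.~Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004), 469--506.

\bibitem[Gra62]{Gra} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[HJ10]{HJ} E.~Hyry and T.~J\"arvilehto, \emph{Jumping numbers and ordered tree structures on the dual graph}, arXiv:1001.1220.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol. 200, Cambridge University Press, 2013.

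\bibitem[Kol14]{Kol14} J.~Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual complex}, Algebr. Geom. \textbf{1} (2014), 57--68.

\bibitem[KLN24]{KLN} L.~Koltai, T.~L\'aszl\'o, and A.~N\'emethi, \emph{Multiplier ideals of normal surface singularities}, arXiv:2407.13413.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Lip69]{Lip69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Lip78]{Lip78} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem[ST06]{ST} K.~E. Smith and H.~M. Thompson, \emph{Irrelevant exceptional divisors for curves on a smooth surface}, arXiv:math/0611765.

\bibitem[Ste05]{Ste1} D.~A. Stepanov, \emph{A note on the dual complex associated to a resolution of singularities}, arXiv:math/0509588.

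\bibitem[Ste06]{Ste2} D.~A. Stepanov, \emph{Combinatorial structure of exceptional sets in resolutions of singularities}, arXiv:math/0611903.

\bibitem[Tuc10]{Tuc} K.~Tucker, \emph{Jumping numbers on algebraic surfaces with rational singularities}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3223--3241; arXiv:0801.0734.

\bibitem[Zas91]{Zas} T.~Zaslavsky, \emph{Biased graphs. II. The three matroids}, J. Combin. Theory Ser. B \textbf{51} (1991), 46--72.

\end{thebibliography}

\end{document}
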